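\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NEO}{\ensuremath{\mathsf{NEO}_2[\mathsf{FRec}]{+}\mathsf{ACK}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\subtree}{subtree}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\reach}{reach}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\acy}{\mathsf{acy}}
\newcommand{\clique}{\mathsf{clique}}
\newcommand{\tree}{\mathsf{tree}}
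\newcommand{\single}{\mathsf{single}}

\title{A Deterministic Meta-Theorem for Treedepth:\\ Single Exponential Time and Polynomial Space\\ without a Given Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The treedepth $\td(G)$ of a graph $G$ is the least depth of an elimination forest of $G$. Bergougnoux, Chekan and Stamoulis [SODA 2026] introduced the logic \NEO, which expresses problems such as \textsc{Hamiltonian Cycle}, \textsc{Steiner Tree} and \textsc{Feedback Vertex Set}. They gave a Monte-Carlo model checking algorithm that uses time $2^{O(h)}n^{O(1)}$ and polynomial space when an elimination forest of depth $h$ is supplied.

We remove both the randomness and the supplied forest: every fixed formula can be checked deterministically, from the graph alone, in time $2^{O(\td(G))}n^{O(1)}$ and polynomial space. If a forest of depth $h$ is supplied, space $O(h+\log n)$ suffices. Within the same bounds we count the models of formulas without connectivity constraints, and we handle strong connectivity in digraphs. Neither counting with connectivity constraints nor directed acyclicity can be added unless $\mathsf{FPT}=\mathsf{W}[1]$.

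The proof has two main ingredients. The first is a constant-factor approximation of treedepth in single exponential time and polynomial space, whose existence was an open problem. It comes from rounding a distribution on elimination forests to one forest, and the same rounding gives an $O(\sqrt{\log n})$-approximation in randomized polynomial time. The second is a space-efficient evaluation of formulas over an exterior algebra.
\end{abstract}

\section{Introduction}

Dynamic programming solves many NP-hard problems in time $2^{O(\tw(G))}n^{O(1)}$ on $n$-vertex graphs $G$ of treewidth $\tw(G)$. Its tables have exponential size, and there is evidence that this cannot be avoided~\cite{PW18}. The situation is better for treedepth. An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors, and the \emph{treedepth} $\td(G)$ is the least depth of such a forest. Given a forest of depth $h$, many problems can be solved in time $2^{O(h)}n^{O(1)}$ and polynomial space~\cite{FY17,PW18,HK20,NPSW23,Kra26}. Bergougnoux, Chekan and Stamoulis~\cite{BCS26} captured these problems in one logic, \NEO, and proved a meta-theorem for it.

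The meta-theorem has two limitations. First, connectivity and acyclicity are treated by Cut\&Count~\cite{CNP22}, which needs random weights. Second, the forest has to be supplied. An optimal one can be found in time $2^{O(\td(G)^2)}n^{O(1)}$~\cite{RRSS14,NPS22}, and whether even a constant-factor approximation can be found faster is singled out in~\cite{BCS26} as a major open question; see also~\cite{NPSW23,Kra26}. We therefore ask:
\begin{quote}
Can every problem expressible in \NEO\ be solved deterministically in time $2^{O(\td(G))}n^{O(1)}$ and polynomial space, when the input is just the graph?
\end{quote}
We show that the answer is yes.

\paragraph{Neighborhood operator logics.}
The logic extends fully-existential $\mathsf{MSO}_2$ by the operator below, by \emph{size measurements} such as $|X|\le m$, and by connectivity, acyclicity and clique constraints. The full definition is in Section~\ref{sec:logic}.

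\begin{definition}[\cite{BCS26}]\label{def:operator}
For $\sigma\subseteq\N$, $X\subseteq V(G)$ and $Y\subseteq E(G)$, let
\[
N^\sigma(X,Y)=\bigl\{v\in V(G) : |\{u\in X: uv\in Y\}|\in\sigma\bigr\}.
\]
The set $\sigma$ must be \emph{finitely recognizable}: there are $d\ge0$ and $p\ge1$ such that $c\in\sigma\Leftrightarrow c+p\in\sigma$ for all $c\ge d$. The least such values are denoted $d(\sigma)$ and $p(\sigma)$.
\end{definition}

\paragraph{Our results.}
For a formula $\phi$, let $\mu_\phi$ be the maximum of $2$ and all numbers $d(\sigma)+p(\sigma)$ with $\sigma$ occurring in $\phi$. All constants hidden in the following statements are absolute.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a formula $\phi\in\NEO$ with $\ell$ size measurements and a graph $G$, decides whether $G\models\phi$ in time
\[
\mu_\phi^{O(|\phi|\cdot\td(G))}\cdot n^{O(\ell+1)}
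\]
and polynomial space. If $\phi$ has no connectivity constraint, the algorithm also computes the number of models of $\phi$ in $G$.
\end{theorem}

Polynomial space is needed only to find the forest.

\begin{theorem}\label{thm:space}
If an elimination forest of $G$ of depth $h$ is also given, both tasks of Theorem~\ref{thm:main} can be solved deterministically in space
$O(|\phi|\, h\log\mu_\phi+(\ell+1)\log n)$
and time $\mu_\phi^{O(|\phi|h)}\cdot n^{O(\ell+1)}$.
\end{theorem}

For comparison, let $d_\phi$ be the maximum of the $d(\sigma)$ and $p_\phi$ the least common multiple of the $p(\sigma)$, so that $\mu_\phi\le\max\{2,(d_\phi+1)p_\phi\}$. The algorithm of~\cite{BCS26} needs the forest, is randomized, and uses time $((d_\phi+1)p_\phi)^{O(|\phi|h)}2^{O(p_\phi)}n^{O(\ell+1)}$ and polynomial space. For a fixed formula without connectivity and acyclicity constraints, it is deterministic and uses space $O(h\log n)$. Theorem~\ref{thm:space} gives space $O(h+\log n)$ for the whole logic.

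Theorem~\ref{thm:main} follows from Theorem~\ref{thm:space}, the inequality $\tw(G)<\td(G)$, and part (a) of the next result.

\begin{theorem}\label{thm:approx}
Given a graph $G$, one can compute an elimination forest
\begin{enumerate}
\item[(a)] of depth $O(\td(G))$, deterministically in time $2^{O(\tw(G))}n^{O(1)}$ and polynomial space;
\item[(b)] of depth $O\bigl(\td(G)\sqrt{\log(\tw(G)+2)}\bigr)$, in randomized polynomial time.
\end{enumerate}
\end{theorem}

Besides derandomization and logarithmic space, the questions left open in~\cite{BCS26} include model counting, strong connectivity and directed acyclicity. We show that strong connectivity can be added to Theorems~\ref{thm:main} and~\ref{thm:space} (Theorem~\ref{thm:directed}). In contrast, unless $\mathsf{FPT}=\mathsf{W}[1]$, time $2^{o(h\log h)}n^{O(1)}$ is impossible both for directed acyclicity and for counting with a connectivity constraint (Theorem~\ref{thm:lower}).

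\paragraph{Approximating treedepth.}
The best previous polynomial-time ratios that we know of are $O(\log n)$, due to Anand~\cite{Ana26}, and $O(\tw\log^{3/2}\tw)$, due to Czerwi\'nski, Nadara and Pilipczuk~\cite{CNP21}. The weighted \emph{average} depth is easier, since recursive balanced separators approximate it with only a constant loss. This analysis is due to Charikar and Chatziafratis~\cite{CC17} for hierarchical clustering, and Szyfelbein~\cite{Szy25} treats the vertex version. With multiplicative weights~\cite{AHK12}, it yields a distribution on forests in which every vertex has small expected depth. Our new step is to round such a distribution (Theorem~\ref{thm:round}). We also need balanced separators in single exponential time. Feige and Mahdian~\cite{FM06} find them with randomization, and we give a short deterministic substitute based on iterative compression~\cite{RSV04}.

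\paragraph{Connectivity problems and algebraic methods.}
Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN15} used determinants to obtain deterministic single exponential algorithms for treewidth, and W{\l}odarczyk~\cite{Wlo19} accelerated them with Clifford algebras. These algorithms store exponential tables. The single exponential polynomial-space algorithms for connectivity problems on elimination forests~\cite{HK20,NPSW23,Kra26} are randomized. Their bases are much smaller than ours; Kratsch~\cite{Kra26} reaches $4^hn^{O(1)}$ for \textsc{Hamiltonian Cycle}.

We express acyclicity by an identity of Caracciolo et al.~\cite{CJSSS04}, which Wu and Wang~\cite{WW26} recently used for counting forests. Our evaluation procedure borrows from the degree-guided depth reduction of Fournier et al.~\cite{FLMST23} and from the subset splitting of Gurevich and Shelah~\cite{GS87}. It ends with the register programs of Ben-Or and Cleve~\cite{BC92}. Interpolation and Chinese remaindering are used as in~\cite{PW18}, and roots of unity handle periodic conditions as in~\cite{BCS26}.

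\paragraph{Organization of the paper.}
Section~\ref{sec:overview} outlines the proof, and Sections~\ref{sec:prelim} and~\ref{sec:logic} fix the notation and the logic. Section~\ref{sec:approx} proves Theorem~\ref{thm:approx} and can be read on its own. Section~\ref{sec:rec} develops the evaluation procedure, which Section~\ref{sec:mc} applies to model checking. Section~\ref{sec:ext} covers digraphs and lower bounds, and Section~\ref{sec:concl} lists open questions.

\section{Technical Overview}\label{sec:overview}

Consider the formula $\exists Y\ \conn(Y)\wedge N^{\{2\}}(\mathtt V,Y)=\mathtt V$ for \textsc{Hamiltonian Cycle}.

\paragraph{Finding a forest.}
Suppose that we have a random elimination forest in which every vertex has expected depth $O(\td(G))$. We build a single forest from the top down. The \emph{credit} of a vertex is the expected number of its random ancestors that lie in its current component. We maintain a scale $t$ and a random root path on at most $t$ vertices. For each vertex of the component, with probability at least $3/4$ this path consists of exactly $t$ of its ancestors. We then delete $O(t)$ vertices. In a resulting component that holds at most $t/2$ vertices of the path in expectation, every vertex has lost credit $t/4$, and this pays for the deletion. At most one other component remains, and we choose the deleted vertices so that the scale can be doubled there. The unpaid costs thus form a geometric series.

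\paragraph{Checking the formula.}
We certify $\conn(Y)$ by a spanning tree and count the certified solutions exactly. The degree condition becomes a sum over a constant number of states per vertex. The tree condition uses two anticommuting variables per vertex. The count can then be written as a formula of height $O(h+\log n)$ over an exterior algebra.

The values of this formula have $2^{\Theta(h)}$ coefficients, so we must ask for one coefficient at a time. At a product gate, a coefficient of degree $D$ is a sum of $2^D$ terms, and we cannot afford this at every gate. Instead, we follow the factor of larger degree through $D+1$ gates, recording only degrees, and distribute the variables afterwards. This still costs only $2^{O(D)}$. Every factor has by then lost either much of its degree or much of its height, which bounds the total cost.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\dots,q\}$ and $\N^+=\N\setminus\{0\}$. For a statement $P$, the value $[P]$ is $1$ if $P$ holds and $0$ otherwise. Logarithms are binary. Space means bits of work space; the input is read-only and the output is write-only.

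\subsection{Graphs and elimination forests}

Graphs are simple, may have vertex and edge colors, and are written $G=(V,E)$. The input graph has $n\ge2$ vertices. A \emph{connected set} is a nonempty vertex set that induces a connected subgraph. Forests are given by parent pointers. In a forest $T$, the sets $\tail_T[v]$ and $\subtree_T[v]$ consist of the ancestors and the descendants of $v$, both including $v$. We put $\dep_T(v)=|\tail_T[v]|$. The following fact is standard.

\begin{observation}\label{obs:top}
If $T$ is an elimination forest of $G$, every connected set $K$ has a \emph{top vertex} $u\in K$ with $K\subseteq\subtree_T[u]$.
\end{observation}

For weights $w\colon V\to\N^+$, a set $S$ is a \emph{$\beta$-separator} if every component of $G-S$ has weight at most $\beta w(V)$. Let $\sep(G,w)$ be the least size of a $\frac12$-separator. It is well known that $\sep(G,w)\le\tw(G)+1$.

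\begin{lemma}[\cite{FHL08}]\label{lem:fhl}
For some constant $\beta<1$, a randomized polynomial-time algorithm finds, in a graph with unit weights and with high probability, a $\beta$-separator of size $O(k\sqrt{\log(k+1)})$, where $k=\sep(G,1)$.
\end{lemma}

\subsection{Exterior algebras}

The exterior (or Grassmann) algebra over a commutative ring has generators $\theta_1,\theta_2,\dots$ subject to $\theta_i\theta_j=-\theta_j\theta_i$ and $\theta_i^2=0$. The products $\theta_S=\prod_{i\in S}\theta_i$, taken in increasing order, form a basis. We write $\langle a\rangle_S$ for the coefficient of $\theta_S$ in $a$, and $a^{(k)}$ for the homogeneous part of $a$ of degree $k$. Homogeneous elements of degrees $k$ and $k'$ commute up to the sign $(-1)^{kk'}$. In particular, \emph{even} elements, whose monomials all have even degree, commute with everything.

The linear map $\partial_i$ is defined by $\partial_i(\theta_i\theta_S)=\theta_S$ and $\partial_i\theta_S=0$ for $i\notin S$. If $a$ is homogeneous of degree $k$ and does not involve $\theta_i$, then $a\,\partial_ib=(-1)^k\partial_i(ab)$. Hence
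\begin{equation}\label{eq:partial}
\langle a\,\partial_i b\rangle_S=
\begin{cases}
0&\text{if }i\in S,\\
(-1)^{k+|\{j\in S:\,j<i\}|}\,\langle ab\rangle_{S\cup\{i\}}&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Modular arithmetic}

If $p$ is prime and $M$ divides $p-1$, then $\F_p$ has an element $\omega$ of multiplicative order $M$, and for all integers $c,i$,
\begin{equation}\label{eq:fourier}
[c\equiv i \bmod M]=\frac1M\sum_{j=0}^{M-1}\omega^{j(c-i)}.
\end{equation}

\begin{lemma}[Linnik~\cite{Lin44}]\label{lem:linnik}
If $K\ge2$ and $\gcd(a,K)=1$, the least prime congruent to $a$ modulo $K$ is at most $K^{O(1)}$.
\end{lemma}

\begin{lemma}[\cite{CDL01}]\label{lem:crt}
Given distinct primes $p_1,\dots,p_N$ in unary and the residues modulo them of an integer $0\le x<\prod_ip_i$, the binary expansion of $x$ can be computed in logarithmic space.
\end{lemma}

\section{Neighborhood Operator Logics}\label{sec:logic}

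\paragraph{Syntax and semantics.}
We recall \NEO\ from~\cite{BCS26}. \emph{Edge terms} are built from edge set variables, edge colors, $\emptyset$ and the full edge set $\mathtt E$ by Boolean set operations. \emph{Vertex terms} are built likewise, with $\mathtt V$ for the full vertex set. They may also use $N^\sigma(t,t')$ for a vertex term $t$ and an edge term $t'$, and $N^\sigma(t)$ abbreviates $N^\sigma(t,\mathtt E)$. The atoms are:
\begin{itemize}
\item equality, membership, color and incidence tests on individual vertices and edges;
\item comparisons $t=t'$ and $t\subseteq t'$, and size measurements $|t|\prec m$ with ${\prec}\in\{\le,=,\ge\}$;
\item $\conn(t)$, $\acy(t)$ and, for vertex terms, $\clique(t)$, which say that the subgraph induced by $t$ is connected, acyclic or complete.
\end{itemize}
We regard the empty graph as connected; for the opposite convention, add $t\ne\emptyset$. All quantifiers are existential and none is negated, so we write formulas as $\exists\bar X\,\psi$ with $\psi$ a Boolean combination of atoms. A \emph{model} is an assignment to $\bar X$ that satisfies $\psi$.

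In the length $|\phi|$, each integer and each set $\sigma$ counts as one symbol. In the input, $\sigma$ is given by $d(\sigma)$, $p(\sigma)$ and its elements below $d(\sigma)+p(\sigma)$. We assume that $m\le n^2$ in size measurements and that $G$ carries only colors used in $\phi$.

\paragraph{Core logic.}
A \emph{core formula} has only set variables, and its atoms are \emph{primitive formulas} of the following kinds, where $X,Y,Z$ are variables:
\begin{enumerate}
\item comparisons of terms without neighborhood operators;
\item $N^\sigma(X,Y)=Z$;
\item size measurements $|X|\prec m$;
\item $\single(X)$, which says $|X|=1$ but is not counted as a size measurement;
\item $\clique(X)$;
\item $\acy(X)$;
\item $\tree(X,Y)$, which says that all edges of $Y$ have both ends in $X$ and that $(X,Y)$ is a nonempty tree.
\end{enumerate}
This is a variant of the core logic of~\cite{BCS26}, adapted to counting.

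\begin{lemma}\label{lem:core}
A formula $\phi\in\NEO$ can be converted in logarithmic space into an equivalent core formula $\phi'$ with $|\phi'|=O(|\phi|)$, $\mu_{\phi'}\le\mu_\phi$ and the same number of size measurements. If $\phi$ has no connectivity constraint, the number of models is preserved.
\end{lemma}

\begin{proof}
Push all negations to the atoms. For an atom $\conn(t)$, put $(U,W)=(t,\mathtt E)$ if $t$ is a vertex term, and $(U,W)=(N^{\N^+}(\mathtt V,t),t)$ otherwise. Replace $\conn(t)$ and $\neg\conn(t)$, respectively, by
\begin{gather*}
\exists F\ \bigl(U=\emptyset\vee(F\subseteq W\wedge\tree(U,F))\bigr),\\
\exists Z\ \bigl(Z\subseteq U\wedge Z\ne\emptyset\wedge Z\ne U\wedge N^{\N^+}(Z,W)\cap U\subseteq Z\bigr),
\end{gather*}
and move the new quantifiers to the front.

Next, replace each individual variable $x$ by a set variable $X_x$ and add the top-level conjunct $\single(X_x)$. Tests on individual variables become comparisons. For example, incidence of $x$ and $e$ becomes $X_x\subseteq N^{\N^+}(\mathtt V,X_e)$. Finally, give every subterm a fresh variable, and add as a top-level conjunct the equation that defines it from the variables of its immediate subterms. These last two steps are bijective on models. The only new set $\sigma$ is $\N^+$, which has $d(\sigma)+p(\sigma)=2$.
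\end{proof}

\section{Computing Elimination Forests}\label{sec:approx}

\subsection{Balanced separators}

\begin{lemma}\label{lem:sep}
Let $G$ be connected, let $w\colon V\to\N^+$, and let $W=w(V)$. A $\frac34$-separator of size at most $18\sep(G,w)$ can be computed deterministically in time $2^{O(\sep(G,w))}W^{O(1)}$ and space $W^{O(1)}$.
\end{lemma}

\begin{proof}
We run the following procedure for $k=1,2,\dots$ until it succeeds. Call a set $R$ \emph{good} for an induced subgraph $G'$ if every component of $G'-R$ has weight at most $3W/4$. We add the vertices of $G$ one at a time and maintain a good set of size at most $18k$ for the current subgraph $G'$. Putting the new vertex into the set gives a good set $R$ with $|R|\le18k+1$, which we must compress.

For $R'\subseteq R$ and $S\subseteq V(G')$, let $\reach(R',S)$ be the union of the components of $G'-S$ that meet $R'$. Let $S(R')$ be a set $S$ minimizing
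\begin{equation}\label{eq:cut}
|S|+\frac{12k}{W}\,w(\reach(R',S)).
\end{equation}
This is a minimum cut problem. Represent each vertex $v$ by an arc $v^-v^+$ of capacity $1$ and an arc from $v^+$ to the sink of capacity $12k\,w(v)/W$. Add infinite arcs from the source to $v^-$ for $v\in R'$, and infinite arcs $u^+v^-$ and $v^+u^-$ for every edge $uv$. For each $R'\subseteq R$, we test whether $S(R')\cup S(R\setminus R')$ is good and has size at most $18k$. The procedure fails if no test is passed.

It remains to show that it does not fail when $k\ge\sep(G,w)$. Let $S^*$ be a $\frac12$-separator of $G$ of size at most $k$. Group the components of $G-S^*$ into sets $A$ and $B$ of weight at most $2W/3$ each. To do so, add components to $A$, heaviest first, until $w(A)\ge W/3$ or none is left. Take $R'=R\cap A$. The candidate $S^*\cap V(G')$ shows that the minimum of~\eqref{eq:cut} is at most $k+8k$, both for $R'$ and for $R\setminus R'$. So both minimizers have size at most $9k$, and both reachable sets have weight at most $3W/4$.

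Now consider a component left after deleting both minimizers. If it meets $R$, it lies in one of the two reachable sets. Otherwise it lies in a component of $G'-R$. In both cases its weight is at most $3W/4$.
\end{proof}

\subsection{Small expected depth}

Let $\alpha\ge1$ and $\beta<1$. An \emph{$(\alpha,\beta)$-oracle} for $G$ takes a connected set $C$ with weights $w\colon C\to\N^+$ of total at most $2n$. It returns a $\beta$-separator of $(G[C],w)$ of size at most $\alpha\sep(G[C],w)$. Put $\gamma=2\alpha/(1-\beta)$. The next lemma follows the analysis in~\cite{CC17,Szy25}.

\begin{lemma}\label{lem:average}
Given an $(\alpha,\beta)$-oracle and $w\colon V\to\N^+$ with $w(V)\le2n$, one can compute in polynomial time an elimination forest $T$ with $\sum_vw(v)\dep_T(v)\le\gamma\,w(V)\td(G)$.
\end{lemma}

\begin{proof}
For each component $C$, obtain a separator $S_C$ from the oracle; it is nonempty. Arrange $S_C$ as a path, and attach below it the trees built recursively for the components of $G[C\setminus S_C]$. Then $\sum_vw(v)\dep_T(v)\le\sum_C|S_C|\,w(C)$, where $C$ ranges over all recursive calls.

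Let $T^*$ be an optimal elimination forest and put $m(u)=w(\subtree_{T^*}[u])$. By Observation~\ref{obs:top}, the set $\{u\in C:m(u)>w(C)/2\}$ is a $\frac12$-separator of $G[C]$. The sets $C$ containing a fixed vertex form a chain, in which each weight is at most $\beta$ times the previous one. Therefore
\[
\sum_C|S_C|\,w(C)\le\alpha\sum_{u}\ \sum_{\substack{C\ni u\\ w(C)<2m(u)}}w(C)\le\frac{2\alpha}{1-\beta}\sum_um(u)=\gamma\sum_vw(v)\dep_{T^*}(v).\qedhere
\]
\end{proof}

From now on, $\E_i$ and $\Pr_i$ refer to a uniformly random index $i\in[m]$.

\begin{lemma}\label{lem:mw}
Given an $(\alpha,\beta)$-oracle, one can compute in polynomial time elimination forests $T_1,\dots,T_m$ such that $\E_i\dep_{T_i}(v)\le4\gamma\td(G)$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $m=n^2$, let $x_i(v)=\prod_{j\le i}(1+\dep_{T_j}(v)/n)$, and let $X_i=\sum_vx_i(v)$, so that $X_0=n$. Obtain $T_i$ from Lemma~\ref{lem:average} with $w(v)=\lceil n\,x_{i-1}(v)/X_{i-1}\rceil$. These weights sum to at most $2n$, and hence
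\[
\sum_v\frac{x_{i-1}(v)}{X_{i-1}}\dep_{T_i}(v)\le2\gamma\td(G).
\]
It follows that $X_i\le X_{i-1}(1+2\gamma\td(G)/n)$. Since $1+x\ge2^x$ for $0\le x\le1$, we get
\[
2^{\sum_i\dep_{T_i}(v)/n}\le x_m(v)\le X_m\le n\,e^{2\gamma m\td(G)/n}.
\]
Taking logarithms gives $\E_i\dep_{T_i}(v)\le(n\log n)/m+3\gamma\td(G)\le4\gamma\td(G)$. All numbers computed are rationals of polynomial length.
\end{proof}

\subsection{Rounding a distribution on forests}

\begin{theorem}\label{thm:round}
Given elimination forests $T_1,\dots,T_m$ of $G$, one can compute deterministically, in polynomial time, an elimination forest $T$ of $G$ such that
\[
\dep_T(v)\le224\cdot\E_i\dep_{T_i}(v)\qquad\text{for every }v\in V.
\]
\end{theorem}

Fix a connected set $U$. Let $T_i^U$ be the forest on $U$ that inherits its ancestor relation from $T_i$. It is an elimination forest of $G[U]$, and it is a single tree by Observation~\ref{obs:top}. A \emph{root path} is a possibly empty downward path starting at the root.

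\begin{definition}
For $t\in\N^+$, a \emph{$t$-guide} is a tuple $\mathcal P=(P_1,\dots,P_m)$, where $P_i$ is a root path of $T_i^U$ with at most $t$ vertices. If $|P_i|=t$, let $H_i$ be the set of descendants in $T_i^U$ of the last vertex of $P_i$, including that vertex. Otherwise let $H_i=\emptyset$. For $v\in U$ and $K\subseteq U$, put
\[
f(v)=\Pr\nolimits_i[v\in H_i]\qquad\text{and}\qquad y(K)=\E_i|P_i\cap K|.
\]
A vertex $v$ \emph{follows} $\mathcal P$ if $f(v)\ge3/4$. A set $K$ is \emph{heavy} for $\mathcal P$ if $y(K)>t/2$, and \emph{light} otherwise.
\end{definition}

The function $y$ is additive and $y(U)\le t$, so any two heavy sets intersect. The first lemma shows that passing to a light set uses up credit.

\begin{lemma}\label{lem:gain}
If $v$ follows a $t$-guide $\mathcal P$ and $K\subseteq U$ is light for $\mathcal P$, then
$\E_i\bigl|\tail_{T_i}[v]\cap(U\setminus K)\bigr|\ge t/4$.
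\end{lemma}

\begin{proof}
For every $i$ we have $|\tail_{T_i}[v]\cap(U\setminus K)|\ge t\cdot[v\in H_i]-|P_i\cap K|$. The expectation of the right-hand side is at least $3t/4-t/2$.
\end{proof}

The second lemma doubles the scale on the heavy part.

\begin{lemma}\label{lem:double}
Given a $t$-guide $\mathcal P$, one can compute in polynomial time a $2t$-guide $\mathcal P'$ and a set $S\subseteq U$ with $|S|\le28t$ such that the following holds. If a connected set $K\subseteq U\setminus S$ is heavy for $\mathcal P$, then every vertex of $K$ follows $\mathcal P'$.
\end{lemma}

\begin{proof}
Throughout the proof, ``heavy'' and $y$ refer to $\mathcal P$. The vertices of $T_i^U$ whose subtrees are heavy form a root path, because any two heavy sets intersect. Let $P_i'$ consist of its first $2t$ vertices, or of all of them if there are fewer. This defines $\mathcal P'$, with associated sets $H'_i$ and function $f'$. For every $i$ and every connected set $K\subseteq U\setminus P_i'$:
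\begin{enumerate}
\item[(i)] If $K$ is heavy, then $K\subseteq H_i'$. Indeed, the top vertex of $K$ has a heavy subtree and is not in $P'_i$. So $|P'_i|=2t$ and the top vertex lies below $P'_i$.
\item[(ii)] If $K$ meets $H_i'$, then $K\subseteq H_i'$. Indeed, the top vertex of $K$ is an ancestor of a vertex of $H'_i$. So it lies in $P_i'\cup H_i'$, and hence in $H_i'$.
\end{enumerate}

Let $A=\{v\in U:f'(v)\ge7/8\}$ and $B=\{v\in U:f'(v)<3/4\}$. Consider a path in $G[U]$ from $a\in A$ to $b\in B$. With probability at least $1/8$ we have $a\in H_i'$ and $b\notin H_i'$, and then the path meets $P_i'$ by (ii). Since $|P'_i|\le2t$, there are at most $16t$ vertex-disjoint such paths. By Menger's theorem, we can compute a set $S^\circ\subseteq U$ of at most $16t$ vertices that meets all $A$--$B$ paths of $G[U]$.

Every $X\subseteq U\setminus A$ satisfies $\E_i\,y(X\cap H_i')\le\frac78y(X)$. So we can greedily choose indices $i_1,\dots,i_6$ with
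\begin{equation}\label{eq:six}
y\bigl((U\setminus A)\cap H'_{i_1}\cap\dots\cap H'_{i_6}\bigr)\le(7/8)^6\,t<t/2.
\end{equation}
Let $S=S^\circ\cup P'_{i_1}\cup\dots\cup P'_{i_6}$. Then $|S|\le16t+12t$.

Let $K\subseteq U\setminus S$ be connected and heavy. By (i), it lies in $H'_{i_1}\cap\dots\cap H'_{i_6}$. By~\eqref{eq:six}, it meets $A$. Since it is connected and avoids $S^\circ$, it is disjoint from $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
For a connected set $U$, we recursively build an elimination tree $F_U$ of $G[U]$ such that
\begin{equation}\label{eq:induction}
\dep_{F_U}(v)\le224\cdot\E_i\bigl|\tail_{T_i}[v]\cap U\bigr|\qquad\text{for all }v\in U.
\end{equation}
Applying this to the components of $G$ proves the theorem.

Let $C_0=U$, and let $\mathcal P_0$ be the $1$-guide formed by the roots of the trees $T_i^U$. Every vertex of $U$ follows it. In round $j=0,1,\dots$ we have a $2^j$-guide $\mathcal P_j$ and a connected set $C_j$ whose vertices all follow $\mathcal P_j$. Apply Lemma~\ref{lem:double} to $\mathcal P_j$ to obtain $\mathcal P_{j+1}$ and a set $S$, and put $S_j=S\cap C_j$. Set aside all components of $G[C_j\setminus S_j]$ that are light for $\mathcal P_j$. At most one component is heavy. If it exists, its vertices follow $\mathcal P_{j+1}$ and we call it $C_{j+1}$; otherwise we stop. No vertex follows a $t$-guide with $t>n$, so there are at most $1+\log n$ rounds.

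Arrange $S_0,S_1,\dots$ on a path, in this order from the top. A component $K$ set aside in round $j$ is a proper subset of $U$ by Lemma~\ref{lem:gain}. All its neighbors in $U\setminus K$ belong to $S_0\cup\dots\cup S_j$, which is therefore nonempty. Attach $F_K$ below the last vertex of $S_0\cup\dots\cup S_j$. The result is an elimination tree $F_U$ of $G[U]$.

We prove~\eqref{eq:induction} by induction on $|U|$. For each $v\in U$, there is a round $j$ in which $v$ belongs either to a component $K$ that is set aside, or to $S_j$. In the second case put $K=\emptyset$. In both cases $v$ follows $\mathcal P_j$ and $K$ is light for $\mathcal P_j$. Lemma~\ref{lem:gain} gives
\[
|S_0|+\dots+|S_j|<56\cdot2^j\le224\cdot\E_i\bigl|\tail_{T_i}[v]\cap(U\setminus K)\bigr|.
\]
If $K=\emptyset$, we are done. Otherwise we add the bound~\eqref{eq:induction} for $K$.

Every recursive call places at least one vertex on its path. So there are at most $n$ calls, and the running time is polynomial.
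\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Given an $(\alpha,\beta)$-oracle, Lemma~\ref{lem:mw} and Theorem~\ref{thm:round} produce in polynomial time a forest of depth at most $896\gamma\td(G)$. For (a), Lemma~\ref{lem:sep} provides an $(18,\frac34)$-oracle that uses time $2^{O(\tw(G))}n^{O(1)}$ and polynomial space.

For (b), we build the oracle from Lemma~\ref{lem:fhl}. The case $|C|=1$ is trivial. Otherwise attach $w(v)-1$ pendant vertices to each $v\in C$. A $\frac12$-separator of $(G[C],w)$ is a $\frac12$-separator of the new graph with unit weights. Conversely, a $\beta$-separator of the new graph becomes one of $(G[C],w)$ when each added pendant vertex in it is replaced by its neighbor. Hence $\alpha=O(\sqrt{\log(\tw(G)+2)})$.
\end{proof}

\section{Recursive Equalities}\label{sec:rec}

In this section, $p$ is a prime and all algebras are over $\F_p$.

\subsection{Grassmann formulas}

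\begin{definition}
A \emph{Grassmann formula} is a rooted ordered tree. Its leaves are labelled by scalars or generators, and its inner gates are binary $+$, binary $\times$, or unary $\partial_i$. We require that every leaf $\theta_i$ has an ancestor $\partial_i$, and that no root-to-leaf path contains two gates $\partial_i$ with the same $i$.
\end{definition}

We identify a gate $g$ with its value, and write $\hgt(g)$ for the height of its subformula. Induction from the leaves shows that $g$ involves $\theta_i$ only if $\partial_i$ labels a proper ancestor of $g$. In particular, the root evaluates to a scalar. The \emph{address} of a gate is the bit string describing the path to it from the root. Our formulas are too large to store, so they are accessed through an oracle that maps addresses to labels.

\begin{theorem}\label{thm:eval}
A Grassmann formula of height at most $H$ on generators $\theta_1,\dots,\theta_H$, given by an oracle, can be evaluated deterministically in space $O(H+\log p)$.
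\end{theorem}

A \emph{query} consists of a list of \emph{factors} $(g_1,k_1),\dots,(g_t,k_t)$, where the $g_j$ are gates and $k_j\in\N$, and a set $S\subseteq[H]$ with $|S|=\sum_jk_j$. Its \emph{value} is
\[
\bigl\langle g_1^{(k_1)}\cdots g_t^{(k_t)}\bigr\rangle_S.
\]
A query with one factor is \emph{simple} and is written $(g,S)$. The \emph{potential} of a factor is $\Phi(g,k)=k+2\hgt(g)$. A \emph{scalar formula} has binary $+$ and $\times$ gates and computes in $\F_p$.

\subsection{Unfolding and splitting}

\begin{lemma}\label{lem:unfold}
Let $(g,S)$ be a simple query, where $g$ is not a leaf, and let $D=|S|$. Its value is a sum indexed by $\{0,1\}^{4D+3}$ in which every term is $0$ or, up to sign, the value of a query with the following properties.
\begin{enumerate}
\item[(a)] It has at most $D+2$ factors, and its set has size at most $2D+1$.
\item[(b)] For each of its factors $(g',k')$, either $g'$ is a leaf or $\Phi(g',k')\le\Phi(g,D)-(D+1)/2$.
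\end{enumerate}
Given $(g,S)$ and the index of a term, its coefficient in $\{0,\pm1\}$, its set and any one of its factors can be computed in space $O(H+\log p)$.
\end{lemma}

\begin{proof}
We repeatedly rewrite the last factor $(c,k)$ of the current query. We maintain the invariant that the gate of every earlier factor is a child of a $\times$ gate that is a proper ancestor of $c$. There are three cases.
\begin{itemize}
\item If $c=c_0+c_1$, the value is the sum of the two queries with $c$ replaced by $c_0$ and by $c_1$.
\item If $c=c_0\times c_1$, we use $c^{(k)}=\sum_{a=0}^kc_0^{(a)}c_1^{(k-a)}$. When $a>k-a$, we swap the two factors, at the cost of the sign $(-1)^{a(k-a)}$. Thus the factor that is left behind has degree at most $k/2$.
\item If $c=\partial_ic_0$, then $c^{(k)}=\partial_i(c_0^{(k+1)})$. No proper ancestor of $c$ is labelled $\partial_i$, so by the invariant no earlier factor involves $\theta_i$. By~\eqref{eq:partial}, the value is $0$ if $i$ is in the current set. Otherwise, up to sign, we replace $(c,k)$ by $(c_0,k+1)$ and add $i$ to the set.
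\end{itemize}
We perform $D+1$ steps, stopping early if the last gate becomes a leaf. Each step adds at most one factor and at most one element of the set, which proves (a).

Before step $j$, the last factor has degree at most $D+j-1$. So a factor left behind in step $j$ has degree at most $(D+j-1)/2$ and height at most $\hgt(g)-j$. Its potential is below $\Phi(g,D)$ by at least
\[
D-\frac{D+j-1}{2}+2j\ge\frac{D+1}{2}.
\]
After $D+1$ steps, the last factor has gained at most $D+1$ in degree and lost at least $D+1$ in height. Its potential has thus dropped by at least $D+1$. This proves (b).

To encode a term, write one bit per step for the child that becomes the last factor. At each $\times$ step, also write the degree $a$ of the factor left behind as $1^a0$. These degrees sum to at most $2D+1$, so $2(D+1)+(2D+1)=4D+3$ bits suffice. Pad the code with zeros, and give the term $0$ to all strings that are not codes. A term is decoded by replaying the steps, keeping only the last factor, the set, the sign and a counter.
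\end{proof}

\begin{lemma}\label{lem:split}
The value of a query with $t$ factors and set $S$ is computed by a scalar formula of height $O(t+|S|)$. Its inputs are constants and values of simple queries $(g,S')$ such that $(g,|S'|)$ is one of the factors.
\end{lemma}

\begin{proof}
For $t=0$ the value is $1$, and for $t=1$ there is nothing to do. Otherwise give the $j$-th factor weight $k_j+1$, so that the total weight is $w=t+|S|$. Take the first factor at which the prefix weight exceeds $w/2$. Write the product as $a\cdot b\cdot c$, where $b$ comes from this factor. The factor lists of $a$ and $c$ have weight at most $w/2$ each. We have
\[
\langle abc\rangle_S=\sum\pm\langle a\rangle_{S_1}\langle b\rangle_{S_2}\langle c\rangle_{S_3},
\]
where the sum is over ordered partitions $(S_1,S_2,S_3)$ of $S$ whose sizes are the degrees of $a,b,c$. The sign is given by $\theta_{S_1}\theta_{S_2}\theta_{S_3}=\pm\theta_S$ and is found by counting inversions. Index the terms by $2|S|$ bits, with invalid strings contributing $0$. This step has height $O(w)$. Recursing on $a$ and $c$ gives total height $O(w+w/2+\cdots)=O(w)$.
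\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
Start from the simple query $(\mathrm{root},\emptyset)$, and apply Lemmas~\ref{lem:unfold} and~\ref{lem:split} alternately. A simple query at a leaf is answered from the label of the leaf. This defines a scalar formula $\Psi$ with the required value.

\emph{Height.} Along a root-to-leaf path of $\Psi$, let $D_1,\dots,D_r$ be the set sizes of the simple queries that are unfolded. The length of the path is $O(\sum_i(D_i+1))$. Potentials are nonnegative and start from at most $2H$. So Lemma~\ref{lem:unfold}(b) gives $\sum_{i<r}(D_i+1)\le4H$. Also $D_r\le H$. Hence $\Psi$ has height $O(H)$.

\emph{Labels.} To find the label at a given address of $\Psi$, walk down from the root. Store the most recently unfolded simple query, the index of the chosen term, the current interval in its list of factors, the current set, and the bits read in the current step. This takes $O(H)$ bits. Individual factors are recomputed by Lemma~\ref{lem:unfold} when needed, and everything is overwritten at the next simple query. So labels of $\Psi$ are computable in space $O(H+\log p)$.

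\emph{Evaluation.} Following Ben-Or and Cleve~\cite{BC92}, we use three global registers $R_1,R_2,R_3\in\F_p$. For a gate of $\Psi$ with value $x$, indices $i\ne j$ and $\varepsilon=\pm1$, we recursively implement the instruction $R_i\gets R_i+\varepsilon R_jx$, leaving the other two registers unchanged. This is immediate at a leaf, and takes two calls at a sum. At a product $x=x_0x_1$, let $k$ be the third index and perform
\[
R_i\gets R_i-\varepsilon R_kx_1,\quad
R_k\gets R_k+R_jx_0,\quad
R_i\gets R_i+\varepsilon R_kx_1,\quad
R_k\gets R_k-R_jx_0.
\]
Each level of the recursion stores $O(1)$ bits. Starting with $(R_1,R_2,R_3)=(0,1,0)$, the call at the root with $(i,j,\varepsilon)=(1,2,1)$ leaves the answer in $R_1$.
\end{proof}

\subsection{Sums over an elimination forest}

Give each vertex $v$ of $G$ its own $r$ pairs of generators $\bar\theta_{v,j},\theta_{v,j}$, for $j\in[r]$. Let $\int a$ denote the coefficient of $\prod_{v,j}\bar\theta_{v,j}\theta_{v,j}$ in $a$.

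\begin{lemma}\label{lem:sum}
Let $q\ge2$. For all $s,s'\in[q]$, let $f_v(s)$ be an even element in the generators of the vertex $v$, and let $f_{uv}(s,s')$ be an even element in the generators of the ends of the edge $uv$. Given an oracle for their coefficients and an elimination forest of depth $h$, the value
\[
Z=\sum_{s\in[q]^V}\int\prod_{v\in V}f_v(s_v)\prod_{uv\in E}f_{uv}(s_u,s_v)
\]
can be computed deterministically in space $O(h(\log q+r)+\log n+\log p)$.
\end{lemma}

\begin{proof}
We call $s_v$ the \emph{state} of $v$. Let $D_v=\prod_j\partial_{\theta_{v,j}}\partial_{\bar\theta_{v,j}}$. These operators commute with each other, and $\int=\prod_vD_v$. Moreover, $D_v$ commutes with multiplication by even elements that do not involve the generators of $v$. For a vertex $u$ and states $s$ of its proper ancestors, define
\begin{equation}\label{eq:forest}
F_u(s)=\sum_{s_u\in[q]}D_u\Biggl(f_u(s_u)\prod_{\substack{v\in\tail[u]\\uv\in E}}f_{uv}(s_u,s_v)\ \cdot\prod_{c\text{ child of }u}F_c(s,s_u)\Biggr).
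\end{equation}
Each edge appears once, at its lower end. Hence every factor that involves the state or the generators of $u$ appears at a descendant of $u$. By distributivity, $Z$ is the product of $F_u$ over all roots $u$.

We write this expression as a formula of small height. For one vertex, the sum over $s_u$ and the operator $D_u$ take height $O(\log q+r)$. The first part of the bracket is a product of at most $n$ elements with at most $2^{4r}$ monomials each. It takes height $O(\log n+r)$, and a root-to-leaf path enters only one such part.

Consider now a product over a list of siblings, or of roots, whose subtrees have $N$ vertices in total. Split it at the first vertex $u$ at which the prefix total exceeds $N/2$. This gives a left list, the factor $F_u$, and a right list, and we recurse on both lists. Along a path of the formula, $N$ never increases, and each split either halves $N$ or descends one level in the forest. So a path passes through $O(h+\log n)$ splits. The total height is $O(h(\log q+r)+\log n)$.

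At any gate, the operands involve only generators of the ancestors of a single vertex. We may therefore give the same $2r$ generator names to all vertices of equal depth, without changing the value. The result is a Grassmann formula on $2rh$ generators.

To compute a label from an address, walk down the formula. Store the current vertex or interval of siblings, the states chosen for the ancestors, and the position within the current sum or product. Depths and subtree sizes are recomputed from the parent pointers in space $O(\log n)$. Theorem~\ref{thm:eval} now gives the claim.
\end{proof}

\section{Model Checking}\label{sec:mc}

Fix a core formula $\phi=\exists\bar X\,\psi$ with $\ell$ size measurements, a graph $G$, and an elimination forest of depth $h$. Write $\mu=\mu_\phi$ and
\[
B=|\phi|\,h\log\mu+(\ell+1)\log n.
\]
We show how to count the models of $\phi$ in space $O(B)$.

For each $\sigma$ in $\phi$, let $M_\sigma$ be the least positive multiple of $p(\sigma)$ that is at least $d(\sigma)$. Then $M_\sigma\le\mu$. Let $L=2(h+1)(n^2+1)\prod_\sigma M_\sigma$, and note that $\log L=O(B)$. For now, fix a prime $p\equiv1\pmod L$ and put $R=\F_p[z,z^{-1}]$.

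\subsection{Local functions}

For an assignment $a$ to $\bar X$, the bit vectors $a_v$ and $a_e$ record which of the sets contain the vertex $v$ and the edge $e$.

\begin{definition}
A function $W$ from assignments to $R$ is \emph{$(q,r)$-local} if
\[
W(a)=\sum_{s\in[q]^V}\int\prod_{v\in V}f_v(a_v,s_v)\prod_{e=uv\in E}f_e(a_e,a_u,a_v,s_u,s_v).
\]
Here each vertex has $r$ pairs of generators, and $f_v$ and $f_e$ are even elements over $R$ in the generators of $v$ and of the ends of $e$, respectively. An arbitrary function $W$ from assignments to $R$ \emph{represents} a quantifier-free formula $\alpha$ if every $W(a)$ lies in $\F_p[z]$ and has constant term $[a\models\alpha]$.
\end{definition}

The product of a $(q,r)$-local and a $(q',r')$-local function is $(qq',r+r')$-local: use pairs of states and disjoint generators. A scalar from $R$ can be absorbed into one vertex factor. We can also increase $q$ by adding states with $f_v=0$, and increase $r$ by multiplying each $f_v$ by a new pair $\bar\theta\theta$.

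For acyclicity we use one pair of generators per vertex. Put $\tau_v=\bar\theta_v\theta_v$ and $\delta_{uv}=(\bar\theta_u-\bar\theta_v)(\theta_u-\theta_v)$. The next identity is a form of the forest formula of~\cite{CJSSS04}; we include its short proof.

\begin{lemma}\label{lem:acyclic}
For every $Y\subseteq E$,
\[
\int\prod_{v\in V}(1+\tau_v)\prod_{uv\in Y}(\delta_{uv}-\tau_u\tau_v)=[Y\text{ is acyclic}].
\]
\end{lemma}

\begin{proof}
We have $\delta_{uv}\tau_u=\tau_u\tau_v=\delta_{uv}\tau_v$, so each edge factor equals $\delta_{uv}(1-\tau_u)$. If $Y$ contains a cycle, the linear forms $\theta_u-\theta_v$ along it are linearly dependent, and the product vanishes.

Otherwise, consider a component $K$ of the forest $(V,Y)$ and a vertex $x\in K$. Let $\delta$ be the product of $\delta_{uv}$ over the edges of this component. Then $\delta\tau_v=\delta\tau_x$ for all $v\in K$. Since $\tau_x^2=0$, the factors belonging to $K$ multiply to
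\[
\delta\,(1+\tau_x)^{|K|}(1-\tau_x)^{|K|-1}=\delta+\delta\tau_x.
\]
The first summand has degree $2|K|-2$ and does not contribute. The second equals $\prod_{v\in K}\tau_v$, as we see by applying $\delta_{uv}\tau_u=\tau_u\tau_v$ outwards from $x$.
\end{proof}

\begin{lemma}\label{lem:atoms}
Every primitive formula $\alpha$ of $\phi$ is represented by a function $W_\alpha$ whose values have degree at most $2n^3$ and which is a sum of $(2\mu,1)$-local functions. There are at most $n^2+1$ summands if $\alpha$ is a size measurement, and at most $h+1$ otherwise. After an element of $\F_p^*$ is substituted for $z$, the coefficients of all vertex and edge factors can be computed in space $O(B+\log p)$.
\end{lemma}

\begin{proof}
For a vertex set $X$, let $e(X)$ be the number of edges of $G[X]$. For $x\in R$, the functions $x^{|X|}$ and $x^{e(X)}$ are $(1,0)$-local. We treat the seven kinds of primitive formulas in turn.

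\emph{1. Comparisons.} The truth value is a product of $0/1$ tests on single vertices or single edges.

\emph{2. $N^\sigma(X,Y)=Z$.} Let $M=M_\sigma$. For $b\in\{0,1\}$ and $c\in\N$, let $\chi_b(c)$ be $1$ if $[c\in\sigma]=b$, and $0$ otherwise. Define
\[
g_b(c)=\sum_{i=0}^{M-1}[c\equiv i\bmod M]\,\Bigl(\chi_b(i+M)+\bigl(\chi_b(i)-\chi_b(i+M)\bigr)z^{c-i}\Bigr).
\]
If $c<M$, this equals $\chi_b(c)$. If $c\ge M$, it is a polynomial with constant term $\chi_b((c\bmod M)+M)=\chi_b(c)$. So with $c_v=|\{u\in X:uv\in Y\}|$, the product $\prod_vg_{[v\in Z]}(c_v)$ represents the formula.

By~\eqref{eq:fourier}, we have $g_b(c)=\sum_s\lambda_{b,s}x_s^c$. Here $x_s$ runs through the $2M$ elements $\omega^j$ and $\omega^jz$, and the coefficients $\lambda_{b,s}\in R$ do not depend on $c$. The product therefore equals the $(2M,0)$-local function
\[
\sum_{s\in[2M]^V}\ \prod_{v\in V}\lambda_{[v\in Z],s_v}\prod_{uv\in Y}x_{s_v}^{[u\in X]}x_{s_u}^{[v\in X]}.
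\]

\emph{3. $|X|\prec m$.} Let $M=n^2+1>|X|$. Sum~\eqref{eq:fourier} with $c=|X|$ over all $0\le i<M$ with $i\prec m$. This expresses the truth value as a linear combination of the $M$ functions $(\omega^j)^{|X|}$.

\emph{4. $\single(X)$.} Take $(z^{|X|}-(-z)^{|X|})/(2z)$.

\emph{5. $\clique(X)$.} Take
\[
\sum_{k=0}^h\bigl[|X|\equiv k\bmod(h+1)\bigr]\,z^{\,n^2(|X|-k)+\binom k2-e(X)}.
\]
If $|X|\le h$, this is $z$ raised to the number of non-adjacent pairs in $X$. If $|X|>h$, it is a positive power of $z$. In that case $X$ is not a clique, because a clique lies on one root-to-leaf path of the forest. By~\eqref{eq:fourier}, the function is an $R$-linear combination of the $h+1$ functions $(\omega^jz^{n^2})^{|X|}z^{-e(X)}$.

\emph{6. $\acy(X)$.} Apply Lemma~\ref{lem:acyclic} to the edge set $X$, or to the edges with both ends in the vertex set $X$. All other edges get the factor $1$. This function is $(1,1)$-local.

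\emph{7. $\tree(X,Y)$.} Take
\[
\bigl(1-[X=\emptyset]\bigr)\cdot[\text{all ends of edges of $Y$ are in $X$}]\cdot[Y\text{ is acyclic}]\cdot z^{|X|-|Y|-1}.
\]
This is a sum of two $(1,1)$-local functions. When it is nonzero, $(X,Y)$ is a nonempty forest with $|X|-|Y|$ components.

The bounds on the degrees and on the space can be read off these explicit expressions.
\end{proof}

\subsection{Completing the algorithm}

Put $\Delta=2|\phi|n^3$.

\begin{lemma}\label{lem:modp}
Given a prime $p>\Delta+1$ with $p\equiv1\pmod L$, the number of models of $\phi$ modulo $p$ can be computed in space $O(B+\log p)$.
\end{lemma}

\begin{proof}
View $\psi$ as a Boolean function of its primitive formulas $\alpha_1,\dots,\alpha_k$, where $k\le|\phi|$. Taking the constant term is a ring homomorphism on $\F_p[z]$. Hence
\[
W=\sum_{\substack{b\in\{0,1\}^k\\\psi(b)=1}}\ \prod_{i:\,b_i=1}W_{\alpha_i}\prod_{i:\,b_i=0}(1-W_{\alpha_i})
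\]
represents $\psi$. So $Q(z)=\sum_aW(a)$ is a polynomial of degree at most $\Delta$, and $Q(0)$ is the number of models modulo $p$. Since $\sum_{x\in\F_p^*}x^j=0$ for $0<j<p-1$, we have
\[
Q(0)=-\sum_{x\in\F_p^*}Q(x).
\]

It remains to evaluate $Q(x)$ for $x\ne0$. By Lemma~\ref{lem:atoms}, multiplying out writes $W$ as a sum of at most $2^k(h+2)^k(n^2+2)^\ell=2^{O(B)}$ functions, each of them $((2\mu)^k,k)$-local. We enumerate them one by one, and sum each over all assignments $a$ as follows. Make $a_v$ part of the state of $v$. The vector $a_e$ occurs only in the factor $f_e$, so we replace this factor by its sum over $a_e$. This gives an instance of Lemma~\ref{lem:sum} with $\log q=O(|\phi|\log\mu)$ and $r\le|\phi|$.

A coefficient of one of its factors is computed by enumerating $a_e$ and one of at most $16$ monomials for each primitive formula. The roots of unity are found by exhaustive search. All of this takes space $O(B+\log p)$.
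\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
By Lemma~\ref{lem:core}, it suffices to count the models of a core formula. There are fewer than $2^N$ of them, where $N=|\phi|n^2+1$.

Let $K$ be the least power of $L$ with $K/L\ge N+\Delta+1$, so that $K=2^{O(B)}$. The numbers $1+iL$ with $0\le i<K/L$ are distinct modulo $K$ and coprime to $K$. By Lemma~\ref{lem:linnik}, each of these residue classes contains a prime of value $2^{O(B)}$. Hence the first $N$ primes $p>\Delta+1$ with $p\equiv1\pmod L$ have $O(B)$ bits each. The $i$-th of them can be found by trial division in space $O(B)$.

The product of these primes exceeds the number of models. Lemma~\ref{lem:modp} provides the residues, and Lemma~\ref{lem:crt} converts them to binary. As usual when composing space-bounded algorithms, the core formula and the list of primes and residues are not stored, but recomputed bit by bit on demand. They have length $2^{O(B)}$, so the total space is $O(B)$. The algorithm is deterministic and halts, and its input has length $2^{O(B)}$. Its running time is therefore $2^{O(B)}=\mu^{O(|\phi|h)}n^{O(\ell+1)}$.
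\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a forest of depth $O(\td(G))$ by Theorem~\ref{thm:approx}(a), and apply Theorem~\ref{thm:space}.
\end{proof}

The proof counts the models of every core formula, so the predicate $\tree$ may be used in counting problems. For example, Steiner trees of a given size and Hamiltonian paths can be counted within the same bounds.

\section{Extensions of the Logic}\label{sec:ext}

\subsection{Directed graphs and strong connectivity}

In the directed logic of~\cite{BCS26}, edge sets become arc sets. The operators $N_+^\sigma(X,Y)$ and $N_-^\sigma(X,Y)$ count, for a vertex $v$, the vertices $u\in X$ with $(u,v)\in Y$ and with $(v,u)\in Y$, respectively. Treedepth and the predicates $\conn$, $\acy$, $\clique$ and $\tree$ refer to the underlying undirected multigraph. We add the constraint that the subgraph induced by a vertex or arc term is strongly connected.

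\begin{theorem}\label{thm:directed}
The decision statements of Theorems~\ref{thm:main} and~\ref{thm:space} hold for the directed logic with strong connectivity constraints.
\end{theorem}

\begin{proof}
Use one factor per arc, and multiply the factors of two opposite arcs before applying Lemma~\ref{lem:sum}. In case 2 of Lemma~\ref{lem:atoms}, an arc keeps only the power of $x_s$ that matches its direction. In case 5, $e(X)$ counts adjacent pairs. Lemma~\ref{lem:acyclic} holds for multigraphs with the same proof.

It remains to eliminate the new constraint, as in Lemma~\ref{lem:core}. Let $U$ and $W$ be terms such that the subgraph in question consists of $U$ and the arcs of $W$ inside $U$. It is strongly connected if and only if $U=\emptyset$ or there are $Z\subseteq U$ and $F,F'\subseteq W$ with
\[
\single(Z)\wedge\tree(U,F)\wedge\tree(U,F')\wedge
U\setminus Z\subseteq N_+^{\N^+}(U,F)\cap N_-^{\N^+}(U,F').
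\]
Indeed, each tree has $|U|-1$ arcs, so this says that $F$ is an out-branching and $F'$ is an in-branching with the same root. The subgraph is not strongly connected if and only if some nonempty proper subset $Z$ of $U$ satisfies $N_+^{\N^+}(Z,W)\cap U\subseteq Z$.
\end{proof}

Pairs of branchings are a classical certificate of strong connectivity. They were recently combined with Cut\&Count on tree decompositions in~\cite{JKNW26}.

\subsection{Lower bounds}

Here $o(x)$ stands for $x/g(x)$ with $g$ computable, nondecreasing and unbounded. We use the known fact that solving CNF-SAT on formulas $\xi$ with $N$ variables in time $2^{o(N)}|\xi|^{O(1)}$ implies $\mathsf{FPT}=\mathsf{W}[1]$; see~\cite{KK26}. The reason is that $k$-\textsc{Clique} has a polynomial-size CNF encoding with $k\lceil\log n\rceil$ variables. For treewidth, and under the Exponential Time Hypothesis, analogues of the next bounds are known for counting connected spanning subgraphs~\cite{MN23} and for \textsc{Directed Feedback Vertex Set}~\cite{BKN18}.

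\begin{theorem}\label{thm:lower}
Unless $\mathsf{FPT}=\mathsf{W}[1]$, neither of the following tasks can be solved in time $2^{o(h\log h)}n^{O(1)}$, even when an elimination forest of depth $h$ is given:
\begin{enumerate}
\item[(a)] counting the models of a certain fixed formula with one connectivity constraint;
\item[(b)] checking a certain fixed directed formula with one constraint $\mathsf{dag}(X)$, which says that $X$ induces no directed cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\xi$ be a CNF formula with $N\ge2$ variables. Split the variables into $t$ blocks of $b=\lceil\frac12\log N\rceil$ variables, padding the last block. Number the assignments to a block by $[q]$, where $q=2^b$. Then $q+t=O(N/\log N)$.

Replace each clause by the set of pairs $(i,a)\in[t]\times[q]$ such that assignment $a$ to block $i$ satisfies it. For each $i$, add the clause $\{i\}\times[q]$. A \emph{selection} picks one pair from each clause. It is \emph{consistent} if it never picks $(i,a)$ and $(i,a')$ with $a\ne a'$. The formula $\xi$ is satisfiable if and only if a consistent selection exists. Both constructions below take polynomial time and come with a forest of depth at most $q+t+4$. An algorithm as in the statement would thus decide $\xi$ in time $2^{o(N)}|\xi|^{O(1)}$.

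(a) Take vertices $c_1,\dots,c_q,v_1,\dots,v_t$ of color $\mathtt F$, a vertex $o$, and a vertex $s_C$ of color $\mathtt S$ for each clause $C$. Add the following vertices of color $\mathtt L$:
\begin{itemize}
\item for each $C$ and each $(i,a)\in C$, a vertex adjacent to $s_C$, $v_i$ and $c_a$;
\item for each $a<a'$, a vertex adjacent to $o$, $c_a$ and $c_{a'}$.
\end{itemize}
Deleting $\mathtt F\cup\{o\}$ leaves disjoint stars, which gives the forest. With $\mathrm{odd}$ denoting the set of odd numbers, consider
\[
\exists X\ \ \conn(X)\wedge\mathtt F\subseteq X\wedge X\subseteq\mathtt F\cup\mathtt L\wedge\mathtt S\subseteq N^{\{1\}}(X)\wedge\mathtt O\subseteq N^{\mathrm{odd}}(X).
\]
Let $m_0$ and $m_1$ be the numbers of models when the color $\mathtt O$ is $\emptyset$ and $\{o\}$, respectively. A model is described by a selection and a set $J\subseteq\binom{[q]}2$, and
\[
m_0-2m_1=\sum_{\text{selections}}\ \sum_J(-1)^{|J|}\,[X\text{ is connected}].
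\]
If the selection contains $(i,a)$ and $(i,a')$ with $a\ne a'$, then toggling $aa'$ in $J$ does not affect connectivity, so the inner sum is $0$. If the selection is consistent, then $X$ is connected exactly when the graph $([q],J)$ is. The inner sum is then the linear coefficient of the chromatic polynomial of $K_q$, namely $(-1)^{q-1}(q-1)!$. Hence $\xi$ is satisfiable if and only if $m_0\ne2m_1$.

(b) Take a directed path $c_0\to\dots\to c_q$ and vertices $v_1,\dots,v_t$, all of color $\mathtt F$, and vertices $s_C$ of color $\mathtt S$. For each $C$ and each $(i,a)\in C$, add two vertices $x,x'$, the arcs
\[
s_C\to x,\qquad c_{a-1}\to x\to v_i\to x'\to c_a,
\]
and an arc $x\to x'$ of color $\mathtt T$. Deleting $\mathtt F$ leaves trees of depth at most $3$ rooted at the vertices $s_C$, which gives the forest. Consider
\[
\exists X\ \ \mathsf{dag}(X)\wedge\mathtt F\subseteq X\wedge\mathtt S\subseteq N_-^{\N^+}(X)\wedge N_+^{\N^+}(X,\mathtt T)\subseteq X.
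\]
A model contains both $x$ and $x'$ for at least one pair of every clause. If it does so for $(i,a)$ and $(i,a')$ with $a<a'$, then it contains a directed cycle through $v_i,c_a,\dots,c_{a'-1}$. So a model yields a consistent selection. Conversely, given a consistent selection, let $X$ consist of $\mathtt F$ and the vertices $x,x'$ of the selected pairs. We obtain a topological order by placing between $c_{a-1}$ and $c_a$ first the vertices $x$, then the vertices $v_i$, and then the vertices $x'$ of the selected pairs $(i,a)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The form of the running time in Theorem~\ref{thm:main} is optimal unless $\mathsf{FPT}=\mathsf{W}[1]$. CNF-SAT is expressed by a fixed formula on incidence graphs~\cite{BCS26}, and with $N$ variables these graphs have elimination forests of depth at most $N+1$. This rules out time $2^{o(h)}n^{O(1)}$, and hence also space $o(h)+O(\log n)$ in Theorem~\ref{thm:space}. Under the same assumption, the exponent of $n$ has to depend on $\ell$~\cite{BCS26}.

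We do not obtain the strengths of Theorems~\ref{thm:main} and~\ref{thm:space} at the same time. Can fixed formulas be checked in space $O(\td(G)+\log n)$ when no forest is given? It would suffice to construct a forest of depth $O(\td(G)+\log n)$ in that space, whereas our construction stores flows and vertex weights.

Our constants are also large. It remains open whether a deterministic polynomial-space algorithm can match the time $4^hn^{O(1)}$ of~\cite{Kra26} for \textsc{Hamiltonian Cycle}, and whether treedepth can be computed exactly in time $2^{O(\td(G))}n^{O(1)}$.

\end{document}
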